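# Cup Games on Graphs of Clique Number $k$ Have Worst-Case Backlog $\Theta(\log^2 k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cinderella game, in which one player pours water into buckets on the vertices of a graph and the other repeatedly empties an independent set. The optimal backlog was known to lie between the logarithms of the clique number and of the chromatic number, and was conjectured to equal the lower bound. We show that the largest optimal backlog among graphs of clique number $k$ is $\Theta(\log^2 k)$. The conjecture is therefore false, but the chromatic number is not needed to bound the backlog. The upper bound is achieved by a memoryless polynomial-time strategy. In contrast, the greedy strategy can incur backlog $\Omega(\log n)$ on $n$-vertex graphs whose optimal backlog is at most 9.

## 1 Introduction

*Cinderella games*, which are *cup-flushing games* with conflicts, are infinite two-player games on finite graphs. Every vertex holds a bucket, initially empty. In each round the *Stepmother* distributes one litre of water among the buckets, and *Cinderella* then empties the buckets of an independent set. Cinderella wants to minimize the *backlog*, the largest amount of water ever left in a bucket. She can be seen as a scheduler that serves buffers under mutual exclusion constraints, while the Stepmother models unpredictable arrivals.

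On a complete graph this is the classical cup game, which Dietz and Sleator [9] used to deamortize data structures. Its variants occur in processor scheduling [1,2], buffer management [8] and sensor networks [3,4]. The game on the 5-cycle is also a test case for solvers of infinite-state games [7].

The game on general graphs was introduced by Bodlaender, Hurkens and Woeginger [5], who call the optimal backlog the *bucket number* of the graph. Write $\omega$ for the clique number, $\chi$ for the chromatic number and $H_j=1+\frac12+\dots+\frac1j$. They proved that
$$H_{\omega(G)-1}\;\le\;\mathrm{bucket}(G)\;\le\;H_{\chi(G)-1}.\tag{1}$$
The upper bound is achieved by the *greedy* strategy, which always removes as much water as possible.

These bounds coincide on perfect graphs, but in general they are arbitrarily far apart. For instance, (1) does not say whether any fixed bucket size suffices for all triangle-free graphs. The authors of [5] conjectured that the lower bound in (1) is always exact, and that the greedy strategy is optimal up to an absolute additive constant.

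**Our contributions.** We determine, up to constant factors, how the bucket number can depend on the clique number, and we refute both conjectures. Let $b(k)$ be the supremum of $\mathrm{bucket}(G)$ over all graphs with $\omega(G)\le k$. We show that
$$\left(\tfrac18-o(1)\right)\ln^2k\;\le\;b(k)\;\le\;\left(\tfrac12+o(1)\right)\ln^2k .$$
We also find the order of the worst case under any additional bound on the number of vertices, and deduce that bucket numbers are NP-hard to approximate within any constant factor. Finally, we show that the greedy strategy has unbounded backlog already when $\omega\le 3$.

The upper bound rests on a strategy that counts only the water above a *threshold*. Cinderella looks for a threshold, as high as possible, above which she can remove a full litre. Such a move undoes the Stepmother's move at all lower thresholds simultaneously. At higher thresholds, Ramsey's theorem shows that few buckets remain.

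For the lower bound, the Stepmother repeatedly retreats to subgraphs with smaller independence number, in which Cinderella is slower. In a suitable random graph she can do this whichever buckets Cinderella empties.

**Example 1.** Consider a star with 100 leaves whose centre holds 3 litres. If each leaf holds $0.1$ litres, the greedy strategy empties the leaves and neglects the only bucket that is in danger. Our strategy empties the centre, which has one litre above height $2$. If instead each leaf holds $2.5$ litres, the leaves together have one litre above height $2.49$, and our strategy empties them.

**Previous work on cup games.** On $n$ cups, emptying the fullest one gives backlog $O(\log n)$, which is optimal for deterministic strategies [1,9]. Later work treats randomization and several processors [2], travel between cups [3], and imprecise observations [14].

Conflict graphs were considered by Chrobak et al. [8] in a competitive setting, where the arrival rate is not bounded. For the present game, [5] also studies odd holes and anti-holes, and [4] solves many instances in which consecutive buckets on a ring are emptied. We are not aware of an earlier general improvement of either bound in (1).

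Several of our tools are known. Water above a fixed height is used in the analysis of randomized cup games [2]. The Stepmother's strategy of filling a shrinking set evenly is the usual one for lower bounds [4,5,9]. We find independent sets by the argument of Erdős and Szekeres [11], in the algorithmic form of Boppana and Halldórsson [6]. Our random graphs are analysed by counting disjoint configurations, following Erdős and Tetali [12] and Krivelevich [15], and by the deletion method of Erdős [10].

**Structure of the paper.** Section 2 fixes notation. Section 3 introduces threshold strategies and bounds their backlog on arbitrary graphs. Sections 4 and 5 give the strategies of Cinderella and of the Stepmother for a given clique number. Section 6 contains the main results, and Section 7 lists what remains open. Two random graph constructions are proved in the appendix.

## 2 Preliminaries

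Logarithms are natural, and $z^+=\max\{z,0\}$. We use that $\ln(j+1)\le H_j\le 1+\ln j$ for $j\ge1$.

**Graphs.** Throughout, $G=(V,E)$ is a finite simple graph with $n\ge 1$ vertices, and $N(v)$ is the set of neighbours of $v$. For $U\subseteq V$, we write $\omega(U)$ and $\alpha(U)$ for the largest size of a clique and of an independent set within $U$.

**Games, Strategies, Backlog.** A *configuration* is a vector $x\in\mathbb R_{\ge0}^V$, and the game starts in $x=0$. In a *round* starting in $x$, the Stepmother chooses $y\ge x$ with $\sum_v(y_v-x_v)=1$. Cinderella then chooses an independent set $I$. The next round starts in $x'$, where $x'_v=0$ for $v\in I$ and $x'_v=y_v$ otherwise.

A *strategy* for Cinderella chooses $I$ as a function of the play so far. It is *memoryless* if the choice depends only on $y$. Its *backlog* is the supremum of the entries of all configurations in which a round can start when she follows it. (Measuring after the Stepmother's move would add exactly 1.) The *bucket number* $\mathrm{bucket}(G)$ is the infimum of the backlogs of all strategies.

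A strategy is *greedy* if $I$ always maximizes $\sum_{v\in I}y_v$. Running times count arithmetic operations and comparisons.

**Excess.** The *excess* of $x$ above a threshold $\theta\ge0$ is
$$e_\theta(x)=\sum_{v\in V}(x_v-\theta)^+ .$$
It is monotone in $x$ and convex in $\theta$. A move of the Stepmother raises it by at most 1.

## 3 Bounding the Backlog via Thresholds and Profiles

The main theorem of this section (Theorem 4) turns any method for finding independent sets into a strategy for Cinderella. The resulting backlog depends only on how many vertices the method needs in order to find an independent set of each size.

**Definition 2.** A *selector* $S$ assigns to each nonempty $U\subseteq V$ a nonempty independent set $S(U)\subseteq U$. A *profile* of $S$ is a sequence of integers $1=\rho_1\le\rho_2\le\cdots$ such that, for all $a\ge 1$ and $U\subseteq V$,
$$|U|\ge\rho_a\quad\Longrightarrow\quad|S(U)|\ge a .$$

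**Definition 3.** The *threshold strategy* of $S$ responds to $y$ as follows. Sort the buckets so that $y_1\ge\dots\ge y_n$, breaking ties in a fixed way. For $1\le m\le n$ put
$$I_m=S(\{1,\dots,m\}),\qquad \theta_m=y_m-\frac1{|I_m|}.$$
Empty $I_m$ for the first $m$ that maximizes $\theta_m$.

In Example 1, with a selector that returns maximum independent sets, the largest $\theta_m$ is $\theta_1=2$ in the first situation and $\theta_{101}=2.49$ in the second.

**Theorem 4.** *If $(\rho_a)$ is a profile of $S$, then the threshold strategy of $S$ has backlog at most*
$$5+\sum_{a\ge1}\frac1a\ln\frac{\rho_{a+1}}{\rho_a}.$$

For the rest of this section, fix $S$ and $(\rho_a)$, and let Cinderella follow the threshold strategy. Call a configuration $x$ *$\theta$-sparse* if
$$e_\theta(x)\le n\qquad\text{and}\qquad e_{\theta+1/a}(x)\le\rho_a\ \text{ for all }a\ge1 .$$
We first show that the excess can increase only in a round that ends in a sparse configuration.

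**Lemma 5.** *Suppose that a round leads from $x$ via $y$ to $x'$, and let $\theta\ge0$. Then $e_\theta(x')\le e_\theta(x)$, or $x'$ is $\theta$-sparse.*

*Proof.* Let $\theta^*=\max_m\theta_m$, and let $I$ be the set that is emptied.

Suppose that $\theta\le\theta^*$. Every bucket in $I$ holds at least $\theta+1/|I|$ before it is emptied. Hence $e_\theta(x')\le e_\theta(y)-1\le e_\theta(x)$.

Now suppose that $\theta>\theta^*$. We claim that, for every $a$, fewer than $\rho_a$ buckets satisfy $y_v\ge\theta+1/a$. Otherwise $m=\rho_a$ satisfies $m\le n$, $y_m\ge\theta+1/a$ and $|I_m|\ge a$. This gives $\theta_m\ge\theta>\theta^*$, a contradiction.

For $a=1$ the claim says that $y_v<\theta+1$ for all $v$. So each bucket contributes at most 1 to $e_\theta(y)$ and to $e_{\theta+1/a}(y)$, and fewer than $\rho_a$ buckets contribute to the latter. Thus $y$ is $\theta$-sparse, and so is $x'\le y$. ∎

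Let $X$ be the set of configurations in which a round can start, and define
$$f(\theta)=\sup_{x\in X}e_\theta(x).$$
The next lemma says that $f$ decays exponentially at rate $a$ until it comes close to $\rho_a$.

**Lemma 6.** *For all $\theta\ge0$, $\Delta>0$ and $a\ge1$, we have $f(\theta)\le n$ and*
$$f(\theta+\Delta)\le\rho_a+e^{-a\Delta}f(\theta).$$

*Proof.* The initial configuration is $\theta$-sparse. By Lemma 5 and induction on the number of rounds, $f(\theta)$ is therefore the supremum of $e_\theta(x)$ over just the $\theta$-sparse $x\in X$. In particular, $f(\theta)\le n$.

Let $0<\delta\le\theta$, and let $x\in X$ be $\theta$-sparse. Since
$$\theta=\frac{(\theta-\delta)+a\delta\,(\theta+1/a)}{1+a\delta},$$
convexity gives
$$e_\theta(x)\le\frac{e_{\theta-\delta}(x)+a\delta\,e_{\theta+1/a}(x)}{1+a\delta}\le\frac{f(\theta-\delta)+a\delta\rho_a}{1+a\delta}.$$
Taking the supremum over $x$, we obtain
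$$f(\theta)-\rho_a\le\frac{f(\theta-\delta)-\rho_a}{1+a\delta}.$$
Applying this inequality $\ell$ times with $\delta=\Delta/\ell$ shows that, for every $\theta\ge0$,
$$f(\theta+\Delta)-\rho_a\le(1+a\Delta/\ell)^{-\ell}f(\theta).$$
The claim follows as $\ell\to\infty$. ∎

*Proof of Theorem 4.* Put $h_n=0$, and for $a=n-1,\dots,1$ put
$$h_a=h_{a+1}+\frac1a\ln\frac{(a+2)\rho_{a+1}}{a\rho_a}.$$
We show by downward induction that $f(h_a)\le(a+1)\rho_a$. For $a=n$ this follows from $f(0)\le n$. For $a<n$, Lemma 6 gives
$$f(h_a)\le\rho_a+\frac{a\rho_a}{(a+2)\rho_{a+1}}\cdot(a+2)\rho_{a+1}=(a+1)\rho_a .$$
Hence $f(h_1)\le2$, so no bucket holds more than $h_1+2$ at the start of a round. The theorem follows because
$$\sum_{a\ge1}\frac1a\ln\Bigl(1+\frac2a\Bigr)\le\ln3+\sum_{a\ge2}\frac2{a^2}<3. \qquad ∎$$

## 4 Cinderella

In this section we apply Theorem 4 to the following selector from [6,11]. Put $R(\emptyset)=\emptyset$. For nonempty $U$, let $v$ be its first vertex in a fixed order, and let $R(U)$ be the larger of
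$$R\bigl(U\cap N(v)\bigr)\qquad\text{and}\qquad\{v\}\cup R\bigl(U\setminus(N(v)\cup\{v\})\bigr),$$
preferring the second in a tie. This is a nonempty independent subset of $U$, and it is computed with $2|U|+1$ calls. We include the standard analysis for completeness.

**Lemma 7.** *Let $k\ge0$ and $a\ge1$. If $\omega(U)\le k$ and $|U|\ge\binom{k+a-1}{k}$, then $|R(U)|\ge a$.*

*Proof.* We use induction on $k+a$. The assumptions imply that $U\neq\emptyset$, so $k\ge1$ and the case $a=1$ is clear. Let $a\ge2$. By Pascal's identity, $U\cap N(v)$ has at least $\binom{k+a-2}{k-1}$ vertices, or $U\setminus(N(v)\cup\{v\})$ has at least $\binom{k+a-2}{k}$ vertices. In the first case, apply the induction hypothesis for $(k-1,a)$, using that $\omega(U\cap N(v))\le k-1$. In the second case, apply it for $(k,a-1)$. ∎

**Theorem 8.** *The threshold strategy of $R$ is memoryless and takes polynomial time per round. If $\omega(G)\le k$, then its backlog is at most*

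1. $\frac12\ln^2k+\ln(k+1)+7$, *and at most*
2. $H_A\ln(k+1)+\frac{\ln(n+1)}{A+1}+5$ *for every integer $A\ge1$.*

*Proof.* The first statement is immediate from the definitions. Note that the strategy does not need to know $k$.

By Lemma 7, $\rho_a=\min\{\binom{k+a-1}{k},\,n+1\}$ is a profile of $R$. It satisfies $\rho_{a+1}/\rho_a\le1+k/a$.

Towards item 1, the function $z\mapsto\frac1z\ln(1+k/z)$ is decreasing, so
$$\sum_{a\ge1}\frac1a\ln\Bigl(1+\frac ka\Bigr)\le\ln(k+1)+\int_1^\infty\ln\Bigl(1+\frac kz\Bigr)\frac{dz}{z}=\ln(k+1)+\int_0^k\frac{\ln(1+u)}{u}\,du .$$
We use $\ln(1+u)\le u$ on $[0,1]$ and $\ln(1+u)\le\ln u+1/u$ on $[1,k]$. The last integral is then at most $\frac12\ln^2k+2$, and Theorem 4 gives the bound.

Towards item 2, the terms with $a\le A$ in Theorem 4 sum to at most $H_A\ln(k+1)$. The other terms sum to at most
$$\frac1{A+1}\sum_{a>A}\ln\frac{\rho_{a+1}}{\rho_a}\le\frac{\ln(n+1)}{A+1}. \qquad ∎$$

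## 5 Stepmother

In this section we show that the Stepmother can force a backlog of the same order.

**Theorem 9.** *For all integers $r\ge8$ and $1\le A\le r$, there is a graph $G$ with $r^A$ vertices such that*
$$\omega(G)\le4r^2\ln r\qquad\text{and}\qquad\mathrm{bucket}(G)\ge\left(\tfrac12\ln A-3\right)\ln r .$$

She alternates between two steps. In the first, she fills a set evenly while Cinderella wears it down.

**Lemma 10.** *Let $W\subseteq V$, and let $d$ and $M$ be integers with $\alpha(W)\le d\le M\le|W|$ and $d\ge1$. Suppose that a round starts with at least $h$ litres in each bucket of $W$. Then the Stepmother can force a round to start with $M$ buckets that each hold at least*
$$h+\frac1d\ln\frac{|W|}{3M}.$$

*Proof.* Put $u_i=|W|-id$, and let $T$ be the largest index with $u_T\ge M$. The Stepmother builds sets $W=W_0\supseteq\dots\supseteq W_T$ with $|W_i|=u_i$. For $i<T$, she pours $1/u_i$ into each bucket of $W_i$. Cinderella empties at most $d$ of these buckets, so $W_{i+1}$ can be chosen among the others. Each bucket of $W_T$ gains
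$$\sum_{i<T}\frac1{u_i}\ge\frac1d\sum_{i<T}\ln\frac{u_i+d}{u_i}=\frac1d\ln\frac{u_0+d}{u_T+d}.$$
By the choice of $T$, we have $u_T+d<M+2d\le3M$. ∎

In the second step, she passes to a subset of the surviving buckets with small independence number. Cinderella decides which buckets survive, so *every* large set must have such a subset.

**Lemma 11.** *For all integers $r\ge8$ and $1\le A\le r$, there is a graph $G$ with $r^A$ vertices and $\omega(G)\le4r^2\ln r$ that has the following property. For every integer $1\le a\le A$, every set of at least $r^a$ vertices contains a subset $W$ with $|W|\ge r^{a-4}$ and $\alpha(W)\le2a$.*

The graph is random, and the proof is in Appendix A.

*Proof of Theorem 9.* Take $G$ from Lemma 11 and let $J=\lfloor\sqrt A\rfloor$. We may assume $J\ge3$, since otherwise the claimed bound is negative.

The Stepmother plays in stages $j=J,J-1,\dots,3$. At the start of stage $j$ she has $r^{j^2}$ buckets that each hold at least some amount $h$. For $j=J$ this is true with $h=0$.

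By Lemma 11, these buckets include a set $W$ with $|W|\ge r^{j^2-4}$ and $\alpha(W)\le2j^2$. She applies Lemma 10 with $d=2j^2$ and $M=r^{(j-1)^2}$. Its assumptions hold, because $d\le2r\le r^4\le M$ and $(j-1)^2\le j^2-4$. She obtains the $r^{(j-1)^2}$ buckets needed for the next stage, and $h$ increases by at least
$$\frac{(2j-5)\ln r-\ln3}{2j^2}\ge\Bigl(\frac1j-\frac3{j^2}\Bigr)\ln r .$$
Finally,
$$\sum_{j=3}^J\Bigl(\frac1j-\frac3{j^2}\Bigr)\ge\Bigl(\ln(J+1)-\frac32\Bigr)-\frac32\ge\frac12\ln A-3. \qquad ∎$$

## 6 The Main Results

We now combine the strategies from Sections 4 and 5. Recall that $b(k)$ is the supremum of the bucket numbers of graphs with clique number at most $k$.

**Theorem 12.** *As $k\to\infty$,*
$$\tfrac18\ln^2k-O(\ln k\ln\ln k)\;\le\;b(k)\;\le\;\tfrac12\ln^2k+\ln(k+1)+7 ,$$
*and the upper bound holds for every $k\ge1$. In particular, the ratio $\mathrm{bucket}(G)/H_{\omega(G)-1}$ is unbounded over graphs with at least one edge.*

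*Proof.* The upper bound is Theorem 8(1). For the lower bound, apply Theorem 9 with $A=r=\lfloor\sqrt{k/(2\ln k)}\rfloor$. Then $4r^2\ln r\le k$ and $\ln r=\frac12\ln k-O(\ln\ln k)$, so the bucket number is at least
$$\tfrac12\ln^2r-3\ln r=\tfrac18\ln^2k-O(\ln k\ln\ln k).$$
The same graph has $H_{\omega(G)-1}\le1+\ln k$. ∎

The two strategies also match, up to constant factors, when the size of the graph is restricted. Let $b(k,n)$ be the largest bucket number of a graph with at most $n$ vertices and clique number at most $k$.

**Theorem 13.** *Let $2\le k\le n$ and $t=\min\{k,\ \ln n/\ln k\}$. Then, with absolute implied constants,*
$$b(k,n)=\Theta\bigl(\ln k\cdot\ln(1+t)\bigr).$$

*Proof.* Note that $t\ge1$. For the upper bound, use Theorem 8(1) if $t=k$. Otherwise use Theorem 8(2) with $A=\lceil t\rceil$, for which $\ln(n+1)/(A+1)\le2\ln k$.

For the lower bound, let $t_0$ be a sufficiently large absolute constant. If $t\le t_0$, the complete graph on $k$ vertices suffices, because its bucket number is at least $\ln k$ by (1).

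If $t>t_0$, then also $k>t_0$. Apply Theorem 9 with $r=\lfloor k^{1/3}\rfloor$ and $A=\lfloor t^{1/3}\rfloor\le r$. The graph has $r^A\le k^t\le n$ vertices and clique number at most $4r^2\ln r\le r^3\le k$. Its bucket number is $\Omega(\ln t\cdot\ln k)$. ∎

By (1) and the bounds just used, the polynomial-time strategy of Theorem 8 is within a factor $O(\log\log n)$ of optimal on every graph with an edge. The bucket number itself is hard to estimate.

**Corollary 14.** *It is NP-hard to approximate $\mathrm{bucket}(G)$ within any constant factor.*

*Proof.* For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs with $\omega\ge n^{1-\varepsilon}$ from those with $\omega\le n^\varepsilon$ [13,17]. In the first case, (1) gives $\mathrm{bucket}(G)\ge(1-\varepsilon)\ln n$. In the second, Theorem 8(2) with $A=\lceil1/\varepsilon\rceil$ gives
$$\mathrm{bucket}(G)\le\bigl(\varepsilon(H_A+1)+o(1)\bigr)\ln n .$$
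The factor $\varepsilon(H_A+1)$ tends to 0 with $\varepsilon$. ∎

Finally, we show that no bound in terms of the clique number holds for the greedy strategy. We use a triangle-free graph whose independent sets resemble those of a complete multipartite graph. Graphs of this kind are familiar from the sparse incomparability lemma [16]. Appendix B proves the quantitative version that we need.

**Lemma 15.** *Let $c\ge30$ be an integer, $m=c^{13}$ and $s=c^{11}$. There is a triangle-free graph $F$ whose vertex set consists of $c$ disjoint independent classes of size $m$, such that every independent set meets at most one class in $s$ or more vertices.*

**Theorem 16.** *For every integer $c\ge30$, there is a graph $G$ with $c^{14}+1$ vertices, $\omega(G)\le3$ and $\mathrm{bucket}(G)\le9$, on which every greedy strategy has backlog at least $\lfloor\frac13\ln c\rfloor$.*

*Proof.* Obtain $G$ from $F$ by adding a vertex $z$ adjacent to all other vertices. Then $\omega(G)\le3$, and Theorem 8(1) gives $\mathrm{bucket}(G)\le9$. Let $\ell=\lfloor\frac13\ln c\rfloor\ge1$.

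The Stepmother plays for $c$ rounds. Initially she regards all classes as *live*, and after each round she discards one live class. If Cinderella has just emptied $s$ or more buckets of a live class, she discards that class, which is unique by Lemma 15. Otherwise she discards an arbitrary one. Throughout these rounds, each live class therefore has at least $m-cs=(1-1/c)m$ buckets that have never been emptied.

While $i>\ell$ classes are live, she pours $1/(im)$ into each of their buckets. This takes $c-\ell$ rounds. From then on, every live class holds in total at least
$$(1-1/c)(H_c-H_\ell)\ge(1-1/c)(\ln c-\ell)\ge(1-1/c)\,2\ell>\ell .$$

In each of the last $\ell$ rounds she pours the whole litre into $z$. When Cinderella moves, $z$ holds at most $\ell$ litres and some class is still live. That class is independent and holds more than $\ell$ litres, while the only independent set containing $z$ is $\{z\}$. So a greedy strategy does not empty $z$, which ends up holding $\ell$ litres. ∎

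The difference between the greedy backlog and the bucket number can thus be $\Omega(\log n)$. This order is the largest possible, since the greedy backlog is at most $H_{\chi(G)-1}\le1+\ln n$ [5].

## 7 Conclusion and Outlook

We showed that the bucket number is bounded by a function of the clique number, and that the best such function has order $\log^2\omega$. A simple threshold strategy attains this order, whereas the greedy strategy admits no bound in terms of $\omega$.

We have not determined the leading constant, for which Theorem 12 leaves a factor of 4. A factor of 2 reflects the familiar gap between the Erdős–Szekeres bound and random graphs. The other arises because our construction uses a single edge density at all scales.

Our counterexamples to the equality $\mathrm{bucket}(G)=H_{\omega(G)-1}$ have very large clique number, so the equality may still hold for small values of $\omega$. For triangle-free graphs we obtain only $1\le b(2)<9$, and it is open whether $b(2)=1$.

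## Appendix A: Subgraphs with Small Independence Number

*Proof of Lemma 11.* Let $n=r^A$, so that $\ln n\le r\ln r$. Form $G$ on $n$ vertices by making each pair a non-edge with probability $1/r$, independently.

**Cliques.** Let $k=\lfloor4r^2\ln r\rfloor$, which is at least $2r(r\ln r+1)$. The probability that $G$ has a clique of size $k+1$ is at most
$$n^{k+1}(1-1/r)^{k(k+1)/2}\le\exp\Bigl((k+1)\Bigl(r\ln r-\frac k{2r}\Bigr)\Bigr)\le e^{-(k+1)}<\tfrac12 .$$

**Packings.** Fix $1\le a\le A$ and put $m=r^a$. A *packing* in a set $U$ of $m$ vertices is a family of independent subsets of $U$, each of size $2a+1$, any two of which share at most one vertex.

A given set of size $2a+1$ is independent with probability $r^{-a(2a+1)}$. These events are mutually independent for sets that pairwise share at most one vertex. Hence the probability that a given $U$ has a packing with $t=mr$ members is at most
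$$\frac1{t!}\Bigl(m^{2a+1}\,r^{-a(2a+1)}\Bigr)^t=\frac1{t!}.$$
Since $m\ge r$, we have $\ln t!\ge t(\ln t-1)\ge mr(2\ln r-1)$. There are at most $n^m\le e^{mr\ln r}$ choices of $U$. As $\ln r\ge2$, the probability that some $U$ has such a packing is at most
$$e^{-mr(\ln r-1)}\le e^{-r^2}.$$
Summing over $a$ gives at most $re^{-r^2}<\frac12$. We can therefore fix $G$ with $\omega(G)\le k$ in which, for every $a$, every packing in a set of $m=r^a$ vertices has fewer than $mr$ members.

**Choosing $W$.** It suffices to consider a set $U$ of exactly $m=r^a$ vertices. Take an inclusion-maximal packing in $U$, and *mark* every pair of vertices that lies within one of its members. At most $mr\cdot a(2a+1)\le3mr^3$ pairs are marked, so the graph of marked pairs has average degree at most $6r^3$. By Turán's theorem, some $W\subseteq U$ contains no marked pair and satisfies
$$|W|\ge\frac m{6r^3+1}\ge r^{a-4}.$$
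An independent subset of $W$ of size $2a+1$ would share at most one vertex with each member of the packing, contradicting maximality. Hence $\alpha(W)\le2a$. ∎

## Appendix B: Sparse Multipartite Graphs

*Proof of Lemma 15.* Start with $c$ classes of $2m$ vertices each. Join each pair of vertices from different classes independently with probability $p=c/s=c^{-10}$.

The probability that two sets of size $s$, contained in different classes, have no edge between them is $(1-p)^{s^2}\le e^{-cs}$. The probability that this happens for some two such sets is at most
$$\binom{2cm}{s}^2e^{-cs}\le(2ec^3)^{2s}e^{-cs}\le e^{-s}<\tfrac12,$$
because $c\ge2\ln(2ec^3)+1$ for $c\ge30$.

The expected number of triangles is at most $(2cmp)^3/6=\frac43c^{12}$. By Markov's inequality, the probability that there are more than $m=c^{13}$ triangles is below $\frac12$.

Fix an outcome in which neither of these two events occurs. Delete one vertex from each triangle, which leaves at least $m$ vertices in every class. Then delete further vertices until every class has exactly $m$. The resulting graph is triangle-free, and any two sets of size $s$ in different classes are still joined by an edge. So no independent set meets two classes in $s$ or more vertices each. ∎
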